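# Attraction to the Zeman–Lumley Set and Mixing Layers without Compatibility Conditions in a Third-Order Model of Shearless Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Grebenev–Ilyushin model of the shearless turbulent mixing layer. We find necessary and sufficient conditions for its reduction on the Zeman–Lumley invariant set, and then construct global mixing layers without these conditions. We prove their stability and determine when the algebraic law for the triple correlation holds at large times.

## 1. Introduction

This article takes up the work of Grebenev and Ilyushin [1, 2] on the mixing of two semi-infinite turbulent fields. Their idea is to regard an algebraic closure, such as that of Zeman–Lumley [3] or Hanjalić–Launder [4], as an invariant set of a higher-order model. On this set, and under equalities between the model constants, they reduce the model to the porous medium equation. The method was later applied to wakes [5–7]. To our knowledge it has remained open whether the set attracts other solutions, and what happens when the equalities fail.

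Our aim is to answer these questions. We first replace the sufficient conditions of [1] by necessary and sufficient ones (Theorem 1). This shows that the stratified case of [1] needs a correction: three time scales identified there must be kept distinct. We then drop the equalities.

- For any constants, stratification and amplitude, wide layers obey a corrected algebraic law on finite time intervals (Theorem 2).
- In stable stratification with a saturating time scale, wide layers of any amplitude are global. They satisfy the Zeman–Lumley law asymptotically, with an explicit constant. The exact layers are stable at every amplitude (Theorem 3).
- Without stratification, three inequalities suffice for stable selfsimilar layers of small amplitude. The algebraic law holds for them if and only if the equalities do (Theorem 4). Exact layers of any amplitude are stable if the triple correlation relaxes fast enough (Theorem 5).

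The closest analytical results concern convergence to Darcy's law for damped Euler equations [8, 9]. We borrow similarity variables from [10], effective velocities from [11, 12], and a monotone weight in the spirit of [13]. Interpolation against high norms whose growth rate is independent of their order is used as in [14].

The motivation is that model constants are fitted to measurements and never satisfy exact equalities, while measured profiles never lie exactly on an invariant set.

## 2. The governing equations

Put $u=\langle w^2\rangle$, $q=\langle w^3\rangle$ and $\tau=u/\epsilon$, where $\epsilon$ is the dissipation rate. The model is
$$u_t=-q_z-A(\tau)u,\tag{2.1}$$
$$q_t=\kappa(\tau uq_z)_z-3uu_z-\Gamma(\tau)q,\tag{2.2}$$
$$\epsilon_t=\delta(\tau u\epsilon_z)_z-P(\tau)\epsilon,\tag{2.3}$$
$$A=\alpha\frac{1+a_1N^2\tau^2}{\tau},\qquad \Gamma=\gamma\frac{1+a_2N^2\tau^2}{\tau},\qquad P=\varrho\frac{1+a_3N^2\tau^2}{\tau}.$$
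Here $\alpha,\gamma,\varrho,\kappa,\delta>0$ and $a_i\ge0$, and $N^2$ is the constant squared Brunt–Väisälä frequency. The derivation in [1] gives each equation its own buoyancy-corrected time scale and then identifies the three. Its final system is the case $a_1=a_2=a_3=a$.

In a homogeneous flow,
$$\tau'=f(\tau):=\tau(P-A)=b-BN^2\tau^2,\qquad b=\varrho-\alpha,\quad B=\alpha a_1-\varrho a_3.$$

We write $\|\cdot\|$ and $\|\cdot\|_j$ for the norms of $L^2(\mathbb R)$ and $H^j(\mathbb R)$. For $j>1/2$, the space $X^j=\{h\in L^\infty:h_z\in H^{j-1}\}$ is a Banach algebra containing $H^j$ as an ideal. Put $X^\infty=\bigcap X^j$. The letter $\nu$ denotes small positive constants.

For $\lambda\ge0$ and $L>0$, set
$$(u,q,\epsilon)(z,t)=(e^{-2\lambda t}U,\ e^{-3\lambda t}Q,\ e^{-2\lambda t}E)(z/L,t).\tag{2.4}$$
With $Y=(U,Q,E)$, $M=U^2/E$ and $c=e^{-\lambda t}/L$, the model becomes
$$Y_t=G(Y)+\mathcal R,\tag{2.5}$$
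$$G=-\big((A-2\lambda)U,\ (\Gamma-3\lambda)Q,\ (P-2\lambda)E\big),$$
$$\mathcal R=\big(-cQ_z,\ -3cUU_z+\kappa c^2(MQ_z)_z,\ \delta c^2(ME_z)_z\big).$$
We call $Y$ *admissible* if its values lie in a compact subset of $\Omega=\{U>0,\ E>0\}$. The local theory is standard (compare [15]).

**Lemma 1.** *Let $m\ge2$ be an integer. Admissible data in $X^m$ determine a unique solution in $C([0,T];X^m)$ with $Q_z,E_z\in L^2(0,T;H^m)$. It continues while it remains bounded in $X^m$ and within a compact subset of $\Omega$. If it exists on $[0,T]$, so do the solutions with nearby data and constants, and they depend continuously on these.*

*Proof.* For $h_t=c^2(M(Y_0)h_z)_z+\varphi$, the energy estimate gives
$$\|h\|_{C_tX^m}+\|h_z\|_{L^2_tH^m}+\|h_t\|_{L^2_tL^\infty}\le C(\|h(0)\|_{X^m}+\|\varphi\|_{L^2_tX^{m-1}}).$$
Iterate by solving such equations for $Q,E$ and integrating the first equation in time for $U$. Since $\|Y-Y_0\|_\infty\le T^{1/2}\|Y_t\|_{L^2_tL^\infty}$, the product estimates give every remaining term a factor $T^{1/2}$. The iteration is thus a contraction, continuous in the data and constants. Its time $T$ depends only on the norm and range of $Y_0$ and on bounds for $c^{\pm1}$. ∎

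**Lemma 2.** *For each compact $\mathcal K\subset\Omega$ there is $\beta>0$, independent of $m$ and $R$, with the following property. Suppose that on $[0,T]$ the solution has values in $\mathcal K$, $\|Y\|_{X^3}\le R$, and $c\le c_1(m,R,\mathcal K)$. Then*
$$\|\partial_z^mY(t)\|\le C(m,R,\mathcal K)\,e^{\beta t}\,(1+\|\partial_z^mY(0)\|).$$

*Proof.* Put $n=\|\partial_z^mY\|$ and $n_1=\|\partial_z^{m+1}(Q,E)\|$. Below, $C$ may depend on $m$ and $R$, but $\beta_0,\beta_1$ may not. Moser's inequalities and interpolation give, for smooth $\phi$,
$$\|\partial_z^m\phi(Y)-\phi'(Y)\partial_z^mY\|\le C\|Y_z\|_{m-2}\le n+C.$$
They also give $\|\partial_z^m(MQ_z)-M\partial_z^{m+1}Q\|\le C(n+1)$, and likewise for $E$.

Differentiate (2.5) $m$ times and multiply by $\partial_z^mY$. Integrate by parts once in the terms coming from $\mathcal R_2$ and $\mathcal R_3$. With $d_0=\min(\kappa,\delta)\min_{\mathcal K}M$, we obtain
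$$\tfrac12(n^2)'+d_0c^2n_1^2\le\beta_0(n+cn_1)(n+C)+Cc^2n_1(n+1).$$
Young's inequality yields $\frac12(n^2)'\le(\beta_1+Cc^2)n^2+C$. Take $Cc_1^2\le1$. ∎

The constants in Lemma 2 are locally uniform in the model constants.

## 3. Invariant sets

The Zeman–Lumley set is defined by $H:=q+\delta\tau uu_z=0$. As in [1], we consider it together with the condition $\tau_z=0$. Put
$$\Delta(\tau)=\tau(P+\Gamma-3A)-\frac3\delta .$$
In this section a *mixing layer* is an admissible solution, smooth in time with values in $X^\infty$, for which $u$ has different limits at $z=\pm\infty$.

We use the following result of [16]; see also [9]. For any $F_\pm>0$, the equation $(FF')'+yF'=0$ has a smooth monotone solution with $F(\pm\infty)=F_\pm$. The flux $J=FF'$ satisfies $J'=-yJ/F$. Hence $F'$ and its derivatives have Gaussian bounds, of size $O(|F_+-F_-|)$ when $F_+\to F_-$.

**Theorem 1.** *A mixing layer with a spatially uniform time scale $\tau(t)$ exists if and only if*
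$$\kappa=\delta,\qquad \tau'=f(\tau),\qquad \Delta(\tau(t))=0.\tag{3.1}$$
*If $q\to0$ at one end, such a layer automatically satisfies $H=0$. Under (3.1), a layer of any amplitude is given by*
$$u=\bar u(t)F\big(z/\sqrt{2\vartheta(t)}\big),\qquad \epsilon=u/\tau,\qquad q=-\delta\tau uu_z,\tag{3.2}$$
*where $\bar u'=-A(\tau)\bar u$, $\vartheta'=\delta\tau\bar u$ and $\bar u,\vartheta>0$.*

*Proof.* Let $\tau_z=0$. Equation (2.3) reads $u_t=\delta\tau(uu_z)_z+(\tau'/\tau-P)u$. Comparison with (2.1) gives
$$H_z=(P-A-\tau'/\tau)u.$$
Since $H$ is bounded and $\inf u>0$, we get $\tau'=f(\tau)$ and $H=H(t)$. Now (2.1) and (2.2) give
$$H_t+\Gamma H=\partial_z\Big[(\kappa-\delta)\tau uq_z+\frac\delta2\Delta(\tau)u^2\Big].$$
The left side is independent of $z$ and the bracket is bounded. So the bracket is constant in $z$.

At both ends $q_z\to0$, while the limits of $u^2$ differ. Hence $\Delta=0$ and $(\kappa-\delta)q_z=0$. If $\kappa\ne\delta$, then $0=q_z=-\frac12\delta\tau(u^2)_{zz}$, so the bounded function $u^2$ is constant, a contradiction. If $q\to0$ at one end, then $H(t)=0$.

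Conversely, (3.2) satisfies $u_t=\delta\tau(uu_z)_z-Au$. This gives (2.1) and (2.3), and the displayed identity for $H$ gives (2.2). ∎

For nonconstant $\tau$, the first and third conditions in (3.1) are equivalent to
$$\kappa=\delta,\qquad \varrho+\gamma-3\alpha=\frac3\delta,\qquad N^2(\varrho a_3+\gamma a_2-3\alpha a_1)=0.\tag{3.3}$$

**Corollary 1.** *If $a_1=a_2=a_3=a$, $aN^2\ne0$ and $\varrho\ne\alpha$, no mixing layer has a uniform time scale.*

*Proof.* Here $\Delta=(\varrho+\gamma-3\alpha)(1+aN^2\tau^2)-3/\delta$ has only isolated zeros, so $\tau$ is constant. Then $0=f=b(1+aN^2\tau^2)$ gives $\Delta=-3/\delta$, a contradiction. ∎

**Remark 1.** The hypotheses of Theorems 2 and 3 of [1] give $\Delta=3aN^2\tau^2/\delta$. Their reduction is therefore valid for $N=0$ and fails for $aN^2\ne0$. With distinct $a_i$, conditions (3.3) can be met for $N\ne0$. If also $b,B>0$, then $\tau$ saturates for $N^2>0$ and follows a tangent law for $N^2<0$, which is the behaviour described in [1].

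## 4. Solutions near and away from the invariant set

### 4.1. Arbitrary stratification

The next result applies in particular to the final system of [1], for either sign of $N^2$.

**Theorem 2.** *Let the constants be arbitrary. Let $\bar\tau>0$ and $k$ solve*
$$\bar\tau'=f(\bar\tau),\qquad k'=3-\big(\Gamma(\bar\tau)-2A(\bar\tau)\big)k$$
*on $[0,T]$. Let $U_0\in X^\infty$ with $\inf U_0>0$, and take the data $u=U_0(z/L)$, $\tau=\bar\tau(0)$, $q=-k(0)uu_z$. For large $L$ the solution exists on $[0,T]$, and*
$$|\tau-\bar\tau|\le CL^{-2},\qquad |q+k(t)uu_z|\le CL^{-3}.$$

*Proof.* Take $\lambda=0$, so that $c=1/L$. Let $\bar u'=-A(\bar\tau)\bar u$ with $\bar u(0)=1$. Then $Y^0=\bar uU_0\,(1,0,1/\bar\tau)$ solves $Y_t=G(Y)$.

While $\|Y-Y^0\|_{X^3}$ stays below a small fixed number, Lemma 2 bounds $Y$ in $X^5$. Thus $\|\mathcal R\|_{X^3}\le Cc$, and Gronwall's inequality gives $\|Y-Y^0\|_{X^3}\le Cc$. For small $c$ this improves the assumption, so the solution reaches $T$.

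In particular $Q=O(c)$ in $X^3$, so $\mathcal R_1,\mathcal R_3=O(c^2)$ in $X^2$. As $G_1$ and $G_3$ do not involve $Q$, both $U-\bar uU_0$ and $\tau-\bar\tau$ are $O(c^2)$ in $X^2$. Hence, uniformly in $z$,
$$Q_t+\Gamma(\bar\tau)Q=-3c\bar u^2U_0U_0'+O(c^3).$$
Without the error term, the solution is $-ck\bar u^2U_0U_0'$. ∎

The Zeman–Lumley choice $k=\delta\bar\tau$ solves the equation for $k$ exactly when $\Delta(\bar\tau)=0$.

### 4.2. Stable stratification

Assume $N^2>0$, $b>0$ and $B>0$; this requires $a_1\ne a_3$. Put $\tau_*=(b/BN^2)^{1/2}$, and let a star denote values at $\tau_*$. Then $P_*=A_*>0$. When $\Gamma_*>2A_*$, define
$$K_*=\frac{3}{\tau_*(\Gamma_*-2A_*)}.$$
We say that a solution *freezes* if it is global and, for some $U_\infty(z)$ with $\inf U_\infty>0$,
$$\sup_z\Big(|e^{A_*t}u-U_\infty|+|\tau-\tau_*|+\frac{|q+K_*\tau uu_z|}{u^2}\Big)\le Ce^{-\nu t}.\tag{4.1}$$
The factor $u^{-2}$ makes the last term a relative error, since $uu_z$ is of order $u^2$.

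**Theorem 3.** (i) *Let $\Gamma_*>2A_*$. For every admissible $Y_0\in X^\infty$, the solution with data $Y_0(z/L)$ freezes for all large $L$.*

(ii) *Let (3.3) hold. Then $\Gamma_*>2A_*$ and $K_*=\delta$. For every layer (3.2) there is $m$ such that all solutions with data close to its own in $X^m$ freeze. This remains true for all nearby model constants, whether or not they satisfy (3.3).*

*Proof.* Take $\lambda=A_*/2$ in (2.4).

*Step 1: linearization of $G$.* Since $f$ has a simple zero at $\tau_*$, the functions
$$h_1(\tau)=\int_{\tau_*}^\tau\frac{A-A_*}{f}\,d\tau',\qquad h_2(\tau)=\int_{\tau_*}^\tau\frac{\Gamma-\Gamma_*}{f}\,d\tau'$$
are smooth on $(0,\infty)$. The map
$$\Psi(Y)=(I,\sigma,S)=\Big(\ln U+h_1(\tau),\ \frac{\tau-\tau_*}{\tau+\tau_*},\ Qe^{h_2(\tau)}\Big)$$
is a diffeomorphism of $\Omega$ onto $\mathbb R\times(-1,1)\times\mathbb R$. Direct differentiation shows that $W=\Psi(Y)$ satisfies
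$$W_t=-\Lambda W+\Psi'(Y)\mathcal R,\qquad \Lambda=\operatorname{diag}\big(0,\ 2BN^2\tau_*,\ \Gamma_*-\tfrac32A_*\big).\tag{4.2}$$
The last two entries of $\Lambda$ are positive.

*Step 2: global existence.* We claim the following. For each compact $\mathcal K_0\subset\Omega$ there is $m$, and then for each $R_0$ there is $c_2>0$, such that the solution freezes if at some time
$$Y(\mathbb R)\subset\mathcal K_0,\qquad \|Y\|_{X^m}\le R_0,\qquad c\le c_2 .$$

Call that time $0$. Enclose $\Psi(\mathcal K_0)$ in a compact box centred at the origin. Fix $\varepsilon>0$ smaller than its distance from $\{|\sigma|=1\}$. Consider an interval on which
$$\|W(t)-e^{-\Lambda t}W(0)\|_{X^3}\le\varepsilon.\tag{4.3}$$
There $Y$ takes values in a compact set $\mathcal K$ depending only on $\mathcal K_0$. Also $\|Y\|_{X^3}$ is bounded in terms of $R_0$.

Take $\beta$ from Lemma 2, and choose $m\ge5$ with $4\beta/(m-1)\le A_*/4$. For small $c_2$, Lemma 2 and interpolation give
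$$\|Y_z\|_4\le\|Y_z\|^{1-\frac4{m-1}}\,\|Y_z\|_{m-1}^{\frac4{m-1}}\le Ce^{A_*t/4}.$$
By Moser's inequalities,
$$\|\Psi'(Y)\mathcal R\|_{X^3}\le Cc\,\|Y_z\|_4\le Cc_2e^{-A_*t/4}.$$
Duhamel's formula now bounds the left side of (4.3) by $Cc_2$, which is less than $\varepsilon/2$ for small $c_2$. By Lemmas 1 and 2 the solution is global.

*Step 3: asymptotics.* By (4.2), $I\to I_\infty$ and $\sigma,S\to0$ exponentially in $X^3$. Thus $U\to U_\infty=e^{I_\infty}$, $\tau\to\tau_*$ and $Q\to0$ in the same sense. The third component of (4.2) becomes
$$(S/c)_t+(\Gamma_*-2A_*)(S/c)=-3U_\infty U_\infty'+O(e^{-\nu t})$$
uniformly in $z$. Hence $Q/c\to-K_*\tau_*U_\infty U_\infty'$ exponentially. In the original variables this is (4.1). The claim follows, with constants locally uniform in the model constants.

*Step 4.* For (i), apply the claim at $t=0$, where $c=1/L$.

For (ii), $\Delta(\tau_*)=0$ reads $\tau_*(\Gamma_*-2A_*)=3/\delta$. Take $L=1$. Since $\tau\to\tau_*$ exponentially, $e^{A_*t}\bar u$ and $\vartheta$ in (3.2) have finite positive limits. The corresponding $Y(t)$ is therefore bounded in every $X^m$ and stays in a compact subset of $\Omega$.

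Let $\mathcal K_0$ be a compact neighbourhood of that subset, take $m$ from the claim, and put $R_0=1+\sup_t\|Y\|_{X^m}$. Choose $t_1$ with $c(t_1)<c_2/2$. By Lemma 1, solutions with nearby data and constants satisfy the hypotheses of the claim at $t_1$. ∎

**Remark 2.** Since $\mathcal R$ vanishes at $z=\pm\infty$, the limits of $I$ are conserved. If the two fields start with equal time scales, $U_\infty$ retains their ratio of intensities. The condition $\Gamma_*>2A_*$ cannot be dropped: a homogeneous solution with $\tau=\tau_*$ and $q\ne0$ has $q/u^2$ proportional to $e^{-(\Gamma_*-2A_*)t}$.

### 4.3. Nonstratified flow

Let $N=0$, so that the $a_i$ play no role. Put
$$\omega=\varrho-\tfrac32\alpha,\qquad g=\gamma-\tfrac32\alpha,$$
and assume $\omega>0$. Introduce
$$\bar\tau=\tau_0+bt,\qquad s=b^{-1}\ln(\bar\tau/\tau_0),\qquad \bar u=u_0e^{-\alpha s},\qquad x=z/(\bar\tau\bar u^{1/2}).$$
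Write $(u,q,\epsilon)=(\bar uU,\bar u^{3/2}Q,\bar uE/\bar\tau)$ and $D=\partial_s-\omega x\partial_x$. Then
$$\begin{aligned}
DU&=-Q_x+\alpha(U-E),\\
DQ&=\kappa(MQ_x)_x-3UU_x+(\tfrac32\alpha-\gamma E/U)Q,\\
DE&=\delta(ME_x)_x+\varrho E(1-E/U).
\end{aligned}\tag{4.4}$$
Steady states of (4.4) are selfsimilar solutions of the model. One of them is $\mathbf e=(1,0,1)$. Conditions (3.3) now read $\kappa=\delta=3/(g+\omega)$. Under them, the exact layers are the steady states
$$(F,-\delta FF',F),\qquad \delta(FF')'+\omega xF'=0.\tag{4.5}$$

Fix $j\in(1/2,1]$ and put
$$\mathcal V=H^j\times H^{j+1}\times H^{j+1},\qquad \mathcal W=H^j\times H^{j-1}\times H^{j-1}.$$
Let $\bar Y$ be $\mathbf e$ or a layer (4.5), and let $y_s=\mathcal Ly$ be the linearization of (4.4) at $\bar Y$.

**Definition 1.** The state $\bar Y$ is *linearly stable in $H^j$* if some quadratic form $\mathcal E(y)$, equivalent to $\|y\|_j^2$, satisfies
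$$\mathcal E'+\nu\|y\|_{\mathcal V}^2\le C\|\varphi\|_{\mathcal W}^2\tag{4.6}$$
along the solutions of $y_s=\mathcal Ly+\varphi$.

In the variable $z$ the drift disappears. The linear problem then consists of two parabolic equations coupled to an ordinary differential equation, and it has Schwartz solutions for Schwartz data and forcing. It suffices to check (4.6) for these. Density then gives solvability and (4.6) for $y(0)\in H^j$ and $\varphi\in L^2_{\rm loc}\mathcal W$.

Fix a smooth function $\chi$ equal to $0$ for $x\le-1$ and to $1$ for $x\ge1$.

**Lemma 3.** *Let $\bar Y$ be linearly stable in $H^j$. Perturb the model constants, and let $d$ be the size of this perturbation plus $|\eta|$, where $\eta\in\mathbb R$. For small $d$, system (4.4) has a steady state*
$$Y_*=\bar Y+\eta\chi\mathbf e+y_*,\qquad \|y_*\|_{\mathcal V}\le Cd,$$
*with $y_*$ unique in a fixed ball of $\mathcal V$. Every $Y(0)$ close enough to $Y_*$ in $H^j$ gives a global solution, and*
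$$\|Y(s)-Y_*\|_j\le Ce^{-\nu s}\|Y(0)-Y_*\|_j.\tag{4.7}$$
*If the constants are not perturbed, then $y_*=\eta y_1+O(\eta^2)$ in $\mathcal V$, with $y_1$ independent of $\eta$.*

*Proof.* Multiply $s$ by a constant so that the drift coefficient keeps its unperturbed value. For $Y=\bar Y+\eta\chi\mathbf e+y$, the system becomes $y_s=\mathcal Ly+\Phi(y)$.

The derivatives of $\bar Y$ and $\chi$ decay rapidly, so $\|\Phi(0)\|_{\mathcal W}\le Cd$. The nonlinearities are rational in $Y$, the first equation is linear, and the diffusion terms are in divergence form. The algebra property of $X^j$ therefore gives, for $y,\tilde y$ small in $H^j$,
$$\|\Phi(y)-\Phi(\tilde y)\|_{\mathcal W}\le C(d+\|y\|_j+\|\tilde y\|_j)\|y-\tilde y\|_{\mathcal V}+C(\|y\|_{\mathcal V}+\|\tilde y\|_{\mathcal V})\|y-\tilde y\|_j.\tag{4.8}$$

For time-independent $\varphi\in\mathcal W$, solve $y_s=\mathcal Ly+\varphi$ with $y(0)=0$. By (4.6), the differences $y(\cdot+h)-y$ decay exponentially, uniformly for $0\le h\le1$. Thus $y$ tends to a solution of $\mathcal Ly+\varphi=0$. Again by (4.6), this solution is unique and $\|y\|_{\mathcal V}\le C\|\varphi\|_{\mathcal W}$. By (4.8), the map $y\mapsto-\mathcal L^{-1}\Phi(y)$ contracts a small ball of $\mathcal V$. This gives $y_*$ and its expansion.

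Finally, $w=Y-Y_*$ solves $w_s=\mathcal Lw+\Phi(y_*+w)-\Phi(y_*)$. Put
$$[w]=\sup_se^{\nu s}\|w\|_j+\|e^{\nu s}w\|_{L^2\mathcal V}.$$
For small $\nu$, (4.6) gives $[w]\le C(\|w(0)\|_j+\|e^{\nu s}\varphi\|_{L^2\mathcal W})$ for the linear problem. By (4.8), the nonlinear term has Lipschitz constant $C(d+[w]+[\tilde w])$ in these norms. The contraction principle gives global existence and (4.7). ∎

**Theorem 4.** *Let $N=0$ and*
$$\varrho>\tfrac32\alpha,\qquad \gamma>\tfrac32\alpha,\qquad \alpha\kappa<3.$$
*Choose $j\in(1/2,1]$ with $\omega(j-\frac12)<3/\kappa-\alpha$. For every small $\eta\ne0$ there is a selfsimilar mixing layer $Y_*$ joining $\mathbf e$ to $(1+\eta)\mathbf e$. It is locally unique and attracts nearby solutions as in (4.7). Moreover:*

(i) *if (3.3) holds, $Y_*$ is the exact layer (4.5);*

(ii) *otherwise $\|Q_*+KM_*U_*'\|_{j-1}\ge\nu|\eta|$ for every $K\in\mathbb R$.*

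Since $q+K\tau uu_z=\bar u^{3/2}(Q+KMU_x)$, in case (ii) no law of Zeman–Lumley form holds, even asymptotically. For the value $\alpha=2/3$ of [1], the hypotheses are $\varrho>1$, $\gamma>1$, $\kappa<9/2$.

*Proof.* *Step 1: linear stability of $\mathbf e$.* For $y=(v,r,e)$, the Fourier transform of the linear system is
$$\hat y_s+\omega(\xi\hat y)_\xi=\mathsf A\hat y+\hat\varphi,\qquad
\mathsf A=\begin{pmatrix}\alpha&-i\xi&-\alpha\\-3i\xi&-g-\kappa\xi^2&0\\ \varrho&0&-\varrho-\delta\xi^2\end{pmatrix}.$$
Take $\mathcal E=\int\langle\mathsf S\hat y,\hat y\rangle\,d\xi$ with a positive Hermitian matrix $\mathsf S(\xi)$. Then
$$\mathcal E'=\int\langle T[\mathsf S]\hat y,\hat y\rangle\,d\xi+2\operatorname{Re}\int\langle\mathsf S\hat y,\hat\varphi\rangle\,d\xi,\qquad T[\mathsf S]=\omega\xi\mathsf S'-\omega\mathsf S+\mathsf S\mathsf A+\mathsf A^*\mathsf S.$$

The eigenvalues of $\mathsf A(0)$ are $0,-b,-g$. Lyapunov's theorem for $\mathsf A(0)-\omega/2$ gives a constant $\mathsf S_0>0$ with $T[\mathsf S_0]<0$ on some interval $|\xi|\le\xi_0$.

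For large $|\xi|$, put $p=\hat v+\hat r/(i\kappa\xi)$. Along the flow $\dot\xi=\omega\xi$, $\dot{\hat y}=\mathsf A\hat y$, we have
$$\dot p=(\alpha-3/\kappa)p-\alpha\hat e+O(|\hat r|/|\xi|).$$
Let $\mathsf S_\infty$ represent the form $|\xi|^{2j}(|p|^2+\varepsilon|\hat r|^2+|\hat e|^2)$. Put $\beta=3/\kappa-\alpha-\omega(j-\frac12)>0$. Then
$$\begin{aligned}|\xi|^{-2j}\langle T[\mathsf S_\infty]\hat y,\hat y\rangle\le{}&-2\beta|p|^2-2\varepsilon\kappa\xi^2|\hat r|^2-2\delta\xi^2|\hat e|^2+6\varepsilon|\xi||p||\hat r|\\&+C\big(|p||\hat e|+|p||\hat r|/|\xi|+|\hat r|^2+|\hat e|^2\big).\end{aligned}$$
With $\varepsilon=\beta\kappa/9$, the right side is at most $-\nu(|p|^2+\xi^2|\hat r|^2+\xi^2|\hat e|^2)$ for $|\xi|\ge\xi_1$.

Join $\mathsf S_0$ and $\mathsf S_\infty$ by any smooth positive $\tilde{\mathsf S}$ on $\xi_0\le|\xi|\le\xi_1$. Let $\phi$ be smooth and nondecreasing, constant near $0$ and $\infty$, with $\phi'>0$ on $[\xi_0,\xi_1]$. For $\mathsf S=e^{-n\phi(|\xi|)}\tilde{\mathsf S}$,
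$$T[\mathsf S]=e^{-n\phi}\big(T[\tilde{\mathsf S}]-n\omega|\xi|\phi'\,\tilde{\mathsf S}\big).$$
For large $n$ this is negative definite on the middle range as well. Hence the first term in $\mathcal E'$ is at most $-\nu\|y\|_{\mathcal V}^2$.

The entries of $\mathsf S$ coupling $\hat v$ to $\hat r$ or $\hat e$ are $O(|\xi|^{2j-1})$ at infinity. So the forcing term is at most $C\|y\|_{\mathcal V}\|\varphi\|_{\mathcal W}$. This proves (4.6), and Lemma 3 applies.

*Step 2: the algebraic law.* Under (3.3), the layer (4.5) differs from $(1+\eta\chi)\mathbf e$ by $O(\eta)$ in $\mathcal V$. Uniqueness gives (i).

For (ii), write $\chi\mathbf e+y_1=(v,r,e)$. This triple solves the steady linearized system. In $H^{j-1}$ we have
$$Q_*=\eta r+O(\eta^2),\qquad M_*U_*'=\eta v'+O(\eta^2).$$
It suffices to show that linear dependence of $r$ and $v'$ implies (3.3). As $v'\ne0$, suppose that $r=-Kv'$.

Let $V_1,V_2$ be the Fourier transforms of $v',e'$. For $\xi\ne0$, the three equations give
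$$\begin{aligned}
\omega\xi V_1'&=-K\xi^2V_1+\alpha(V_1-V_2),\\
K\omega\xi V_1'&=\big(3-K(g+\omega)-K\kappa\xi^2\big)V_1,\\
\omega\xi V_2'&=-\delta\xi^2V_2+\varrho(V_1-V_2).
\end{aligned}$$
The second shows that $K\ne0$ and $V_1=C_\pm|\xi|^{l}e^{-\kappa\xi^2/2\omega}$, where $\omega l=3/K-g-\omega$. Since $(V_1-\widehat{\chi'})/\xi\in L^2$ and $\widehat{\chi'}(0)\ne0$, we must have $l=0$ and $C_\pm\neq0$. Thus $K=3/(g+\omega)$.

The first equation gives $V_2=(1-\varsigma\xi^2)V_1$ with $\varsigma=(K-\kappa)/\alpha$. The third becomes
$$(\delta-\kappa)(1-\varsigma\xi^2)=(\varrho+2\omega)\varsigma\qquad\text{for all }\xi\ne0.$$
Hence $\varsigma=0$ and $\kappa=\delta=K$, which is (3.3). ∎

**Theorem 5.** *Let $N=0$. Fix $\alpha$ and $\varrho$ with $\omega>0$, and fix any $F_\pm>0$. There is $\gamma_0$ such that, for $\gamma>\gamma_0$ and $\kappa=\delta=3/(\varrho+\gamma-3\alpha)$, the layer (4.5) is linearly stable in $H^1$. By Lemma 3 it is nonlinearly stable, and it persists as a stable selfsimilar layer for all nearby constants.*

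*Proof.* Rescale $x$ and $Q$ by $\sqrt\delta$. In (4.4) this replaces $\kappa,\delta,3$ by $1,1,g+\omega$. The profile now satisfies $J'=-\omega xF'$ with $J=FF'$, and does not depend on $\gamma$. By reflection we may assume that $F$ is nondecreasing.

For a perturbation $(v,r,e)$, put $\theta=(v-e)/F$. The unforced linear system is
$$\begin{aligned}
Dv&=-r_x+\alpha F\theta,\\
Dr&=\big(Fr_x+\omega xF'(v+F\theta)\big)_x-(g+\omega)(Fv)_x-gr-\gamma J\theta,\\
De&=\big(Fe_x+F'(v+F\theta)\big)_x+\varrho F\theta.
\end{aligned}\tag{4.9}$$

*Step 1: transversal variables.* Set $h=r+(Fv)_x$ and $\mu=\alpha F^2+\omega xJ$. Using $D\partial_x=\partial_xD+\omega\partial_x$, we obtain a closed system:
$$D(F\theta)=(F^2\theta_x)_x-h_x-bF\theta,\qquad Dh=(\mu\theta)_x-gh-\gamma J\theta.$$
The linearized Zeman–Lumley defect is $Z=h+J\theta$. Put $\Pi=F^2\theta_x-Z$ and $\zeta=D\theta+b\theta$. Then
$$F\zeta=\Pi_x+J\theta_x,\qquad DZ+gZ=\mu\theta_x+J\zeta,$$
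$$D\Pi=F^2\zeta_x-J\zeta+gZ+\big((\omega-b)F^2-2\omega xJ-\mu\big)\theta_x.$$

In this step all constants are independent of $g>0$. Multiply the first equation by $\theta$. Since $J'=-\omega xF'$, the terms containing $xF'$ cancel, and
$$\frac12\frac d{ds}\int F\theta^2+\Big(b+\frac\omega2\Big)\int F\theta^2+\int F^2\theta_x^2=\int Z\theta_x.$$
Multiply the other two equations by $Z$ and $\Pi$. Integrate $\int F^2\zeta_x\Pi$ by parts, and use $\|\Pi\|\le C(\|\theta_x\|+\|Z\|)$. Altogether,
$$\begin{aligned}
\Big(\int F\theta^2\Big)'+\nu\|\theta\|_1^2&\le C\|Z\|^2,\\
g(\|Z\|^2)'+g^2\|Z\|^2&\le C(\|\theta_x\|^2+\|\Pi_x\|^2),\\
(\|\Pi\|^2)'+\nu\|\Pi_x\|^2&\le C(\|\theta_x\|^2+\|Z\|^2)+2g\|Z\|\|\Pi\|.
\end{aligned}$$
Choose $\varepsilon$ with $C\varepsilon\le\nu/2$, and use $2g\|Z\|\|\Pi\|\le\frac\varepsilon2g^2\|Z\|^2+\frac2\varepsilon\|\Pi\|^2$. Next choose $C_1$ large, and finally $g$ large. The form
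$$\mathcal E_1=C_1\int F\theta^2+\varepsilon g\|Z\|^2+\|\Pi\|^2$$
then satisfies $\mathcal E_1'\le-\nu(\|\theta\|_1^2+\|Z\|^2)$.

*Step 2: the tangential variable.* Fix such a $g$. We have $Dv=(Fv)_{xx}-h_x+\alpha F\theta$.

Differentiating the family of profiles $l^2F(x/l)$ at $l=1$ shows that $\psi=2F-xF'$ solves $(F\psi)''+\omega x\psi'=0$. For $x>0$ the profile is concave, since $FF''=-F'^2-\omega xF'$, and so $xF'\le F$. Thus $F\le\psi\le C$ on $\mathbb R$. For $w=v/\psi$ we find
$$\frac12\frac d{ds}\int\psi w^2+\frac\omega2\int\psi w^2+\int F\psi w_x^2=\int(hw_x+\alpha F\theta w).$$
Hence $\mathcal E_2=\mathcal E_1+\varepsilon_1\int\psi w^2$, with $\varepsilon_1$ small, satisfies
$$\mathcal E_2'\le-\nu(\|v\|_1^2+\|e\|_1^2+\|r\|^2).$$

*Step 3: conclusion.* The last two equations of (4.9) are uniformly parabolic, so
$$\big(\|(r,e)\|_1^2\big)'+\nu\|(r,e)\|_2^2\le C(\|v\|_1^2+\|e\|_1^2+\|r\|^2).$$
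Put $\mathcal E=\mathcal E_2+\varepsilon_2\|(r,e)\|_1^2$ with $\varepsilon_2$ small. This form is equivalent to $\|y\|_1^2$, and $\mathcal E'\le-\nu\|y\|_{\mathcal V}^2$.

A forcing $\varphi\in\mathcal W$ contributes $L^2$ terms to the equations for $\theta,Z,w,r,e$, and an $H^{-1}$ term to that for $\Pi$. Since
$$\Pi=-r-Fe_x-F'v-2J\theta,$$
we have $\|\Pi\|_1\le C\|y\|_{\mathcal V}$. The forcing therefore changes $\mathcal E'$ by at most $C\|y\|_{\mathcal V}\|\varphi\|_{\mathcal W}$, which gives (4.6). ∎

## 5. Conclusions

The equalities (3.3) are exactly what a mixing layer with a uniform, nonconstant time scale requires. They are not required for stable mixing layers to exist, and their role in the algebraic closure depends on the stratification. In the stable regime of Section 4.2, the Zeman–Lumley law emerges with the constant $K_*$ whether or not they hold. Without stratification, a layer of small amplitude obeys such a law only if they hold.

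Two cases remain open. Without stratification, we have treated large amplitudes only for large $\gamma$ and constants near (3.3). For unstable stratification, and for $N\ne0$ with three equal time scales, our existence result off the invariant set covers only finite time intervals.

## References

1. Grebenev V N and Ilyushin B B, Invariant sets and explicit solutions to a third-order model for the shearless stratified turbulent flow, *J. Nonlinear Math. Phys.* **9** (2002), 144–156.
2. Grebenev V N and Ilyushin B B, A method for analyzing turbulence models, *Rev. Mat. Teor. Apl.* **8** (2001), no. 2, 85–99.
3. Zeman O and Lumley J L, Modeling buoyancy driven mixed layers, *J. Atmos. Sci.* **33** (1976), 1974–1988.
4. Hanjalić K and Launder B E, A Reynolds stress model of turbulence and its application to thin shear flows, *J. Fluid Mech.* **52** (1972), 609–638.
5. Grebenev V N and Chernykh G G, Invariant manifolds in parametric turbulent models, *Rev. Mat. Teor. Apl.* **11** (2004), no. 2, 1–23.
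6. Grebenev V N and Oberlack M, Hidden symmetries to a Hanjalic–Launder semiempirical model of turbulence, *Regul. Chaotic Dyn.* **11** (2006), 371–381.
7. Grebenev V N, Demenkov A G and Chernykh G G, Method of differential constraints: local equilibrium approximation in a momentumless flat turbulent wake, *Prikl. Mekh. Tekh. Fiz.* **62** (2021), no. 3, 38–47.
8. Hsiao L and Liu T-P, Convergence to nonlinear diffusion waves for solutions of a system of hyperbolic conservation laws with damping, *Comm. Math. Phys.* **143** (1992), 599–605.
9. Eiter T and Schindler S, Time-asymptotic self-similarity of the damped compressible Euler equations in parabolic scaling variables, arXiv:2507.03688.
10. Gallay Th and Raugel G, Scaling variables and asymptotic expansions in damped wave equations, *J. Differential Equations* **150** (1998), 42–97.
11. Bresch D and Desjardins B, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, *Comm. Math. Phys.* **238** (2003), 211–223.
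12. Haspot B, Existence of global strong solutions in critical spaces for barotropic viscous fluids, *Arch. Ration. Mech. Anal.* **202** (2011), 427–460.
13. Alinhac S, The null condition for quasilinear wave equations in two space dimensions I, *Invent. Math.* **145** (2001), 597–618.
14. Rodnianski I and Speck J, On the nature of Hawking's incompleteness for the Einstein-vacuum equations: the regime of moderately spatially anisotropic initial data, *J. Eur. Math. Soc.* **24** (2022), 167–263.
15. Vol'pert A I and Khudyaev S I, On the Cauchy problem for composite systems of nonlinear differential equations, *Math. USSR-Sb.* **16** (1972), 517–544.
16. van Duyn C J and Peletier L A, A class of similarity solutions of the nonlinear diffusion equation, *Nonlinear Anal.* **1** (1977), 223–233.
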